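\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\one{{\bf 1}}
\newcommand\XZ{(X_i)_{i\in{\mathbb Z}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Borel-Cantelli criteria for absolutely regular sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Consider an absolutely regular stationary sequence $(X_k)$ with marginal law $\mu$, and Borel sets $A_k$. Dedecker, Merlev\`ede and Rio showed that $X_k\in A_k$ infinitely often, almost surely, whenever $\mu(\limsup_k A_k)>0$. They also gave criteria for the $L^1$ and the strong Borel-Cantelli properties. We deduce the three statements, under their original assumptions, from a single $L^1$ inequality. Its proof uses orthogonality and the Jordan decomposition of a signed measure, and involves only one mixing coefficient.

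\section{Introduction}

Throughout, $\XZ$ is a strictly stationary sequence on a probability space $(\Omega,{\cal T},\PP)$, taking values in a Polish space $E$, and $\mu$ is the law of $X_0$. Given Borel subsets $A_1,A_2,\dots$ of $E$, we write
\begin{equation}\label{notation}
B_k=\{X_k\in A_k\},\qquad S_n=\sum_{k=1}^n\one_{B_k},\qquad E_n=\EE(S_n)=\sum_{k=1}^n\mu(A_k).
\end{equation}
When $E_n\to\infty$, one asks whether $S_n\to\infty$ almost surely (the Borel-Cantelli property), and whether $S_n/E_n\to1$ in $L^1$ or almost surely (the $L^1$ and the strong Borel-Cantelli properties).

There are two classical approaches for dependent events. L\'evy (1937) and Serfling (1975) work with the conditional probability of $B_k$ given the past, while Erd\H{o}s and R\'enyi (1959) and Etemadi (1983) work with the variance of $S_n$. For strongly mixing events, Tasche (1997) gave conditions which tie the size of $\PP(B_k)$ to the rate of mixing.

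The main theorem of Dedecker, Merlev\`ede and Rio (2022), a paper hereafter called DMR, is of a different kind. Denote by $\beta_m$ the coefficient of absolute regularity between $X_0$ and $(X_i)_{i\le -m}$. Item (i) of their Theorem 3.1 states that
\begin{equation}\label{main}
\mu(\limsup_k A_k)>0\ \text{ and }\ \lim_m\beta_m=0\quad\Longrightarrow\quad \PP(\limsup_k B_k)=1,
\end{equation}
however slowly $\beta_m$ decreases. Items (ii) and (iii) deal with the $L^1$ and the strong properties. The original proof is the only one we know. The recent inequalities of Panraksa (2026) under $\varphi$-mixing and $\alpha$-mixing do not give \eqref{main}: at a fixed lag, their error terms grow with the number of events, regardless of how rare the events are.

The proof in DMR first establishes Borel-Cantelli criteria in terms of $\EE f(S_n/E_n-1)$, where $f$ is a smoothed absolute value (their Proposition 2.3). This quantity is then bounded through a Taylor expansion along the partial sums, a telescoping of the resulting derivatives, and the covariance inequality of Delyon (1990), applied at each lag up to $m$ and with two different pairs of exponents (their Proposition 6.1). To reach \eqref{main}, the sets $A_k$ are also replaced by evenly spread subsets, which are built block by block (their Proposition 2.1).

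Our proof needs none of these three propositions. We centre $\one_{B_k}$ at its conditional expectation given the past up to time $k-m$. The centred terms are orthogonal within each residue class modulo $m$, so the lags below $m$ require no mixing estimate. What remains is bounded term by term in $L^1$. The outcome is
\begin{equation}\label{keyintro}
\|S_n-E_n\|_1\le\sqrt{mE_n}+2\sum_{k=1}^n\int_{A_k}\psi_m\,d\mu,
\end{equation}
where $0\le\psi_m\le1$ and $\int\psi_m\,d\mu=\beta_m$. The three items then follow from Egorov's theorem, from a truncation, and from the use of a geometric subsequence, respectively.

These ingredients have precedents. Centring at a distant conditional expectation is a standard device for mixingales; see in particular the $L^1$ law of large numbers of Andrews (1988). The function $\psi_m$ plays the part of the weight in the $L^\infty$--$L^1$ case of Delyon's inequality. It appears in DMR too, and we construct it directly. Remark 3.3 of DMR notes that the $L^1$ property holds for all sets with $E_n\to\infty$ if $\|\psi_m\|_\infty\to0$, and Egorov's theorem brings us to that situation. The idea of improving a mixing condition by discarding a small set occurs, in another setting, in Bradley (1990). Finally, the quantile bound and the subsequence argument in Item (iii) are classical (see Etemadi (1983) for the latter), and both are used in DMR. Our contribution is to observe that \eqref{keyintro} has a direct proof and carries the whole theorem.

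Section \ref{results} contains the statements and Section \ref{proofs} the complete proof. The Appendix, on which these sections do not depend, proves \eqref{main} alone straight from the definition of $\beta_m$. The same argument removes a monotonicity assumption from a theorem of DMR on Markov chains.

\section{$\beta$-mixing sequences}\label{results}

\subsection{Coefficients and notation}

\begin{Definition}
Put ${\cal F}_k=\sigma(X_i:i\le k)$. For $m\ge1$, let $K_m$ be a regular conditional law of $X_0$ given ${\cal F}_{-m}$, and set
\begin{equation}\label{defbeta}
\beta_m=\EE\Bigl(\sup_A|K_m(A)-\mu(A)|\Bigr),
\end{equation}
where $A$ runs over the Borel subsets of $E$.
\end{Definition}

This is the coefficient $\beta_{\infty,1}(m)$ of DMR. It is non-increasing in $m$. Stationarity will be used through the following fact: for every $k$ and every Borel set $A$,
\begin{equation}\label{stat}
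\PP(X_k\in A\mid{\cal F}_{k-m})\ \text{ has the same law as }\ K_m(A).
\end{equation}

\begin{Notation}
We consider only indices $n$ with $E_n>0$. For these, $H_n=E_n^{-1}\sum_{k=1}^n\one_{A_k}$ is a probability density with respect to $\mu$. Its quantile function is $Q_{H_n}(s)=\inf\{t\ge0:\mu(H_n>t)\le s\}$. We put $Q^*(0)=0$ and
\[
Q^*(u)=\frac1u\,\sup_n\int_0^uQ_{H_n}(s)\,ds\qquad(0<u\le1).
\]
\end{Notation}

\subsection{Results}

Here is Theorem 3.1 of DMR in full.

\begin{Theorem}[Dedecker, Merlev\`ede and Rio]\label{thm}
Suppose that $\beta_m\to0$ and $E_n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\mu(\limsup_kA_k)>0$, then $S_n\to\infty$ almost surely.
\item[\rm(ii)] If the functions $H_n$ are uniformly integrable with respect to $\mu$, then $S_n/E_n\to1$ in $L^1$.
\item[\rm(iii)] If $\sum_{m\ge1}m^{-1}\beta_mQ^*(\beta_m)<\infty$, then $S_n/E_n\to1$ almost surely.
\end{itemize}
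\end{Theorem}

We derive it from inequality \eqref{keyintro}, which we now state in normalized form.

\begin{Proposition}\label{prop}
For each $m\ge1$ there is a Borel function $\psi_m:E\to[0,1]$ with $\int\psi_m\,d\mu=\beta_m$ such that, for all Borel sets $A_1,\dots,A_n$ with $E_n>0$,
\begin{equation}\label{key}
\Bigl\|\frac{S_n}{E_n}-1\Bigr\|_1\le\sqrt{\frac m{E_n}}+2\int H_n\psi_m\,d\mu .
\end{equation}
\end{Proposition}

\begin{Remark}
Since $\psi_m$ does not depend on the sets $A_k$, the proof of Item (i) yields more. If $\beta_m\to0$, then for each $\varepsilon>0$ there is a Borel set $G$ with $\mu(G)>1-\varepsilon$ such that, for \emph{every} sequence $(A_k)$,
\[
\sum_k\mu(A_k\cap G)=\infty\quad\Longrightarrow\quad\PP(\limsup_kB_k)=1 .
\]
For subsets of $G$, the second Borel-Cantelli lemma thus holds just as for independent variables.
\end{Remark}

\section{Proofs}\label{proofs}

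\subsection{Proof of Proposition \ref{prop}}

Let $p_k=\PP(B_k\mid{\cal F}_{k-m})$ and $d_k=\one_{B_k}-p_k$, so that
\begin{equation}\label{split}
S_n-E_n=\sum_{k=1}^nd_k+\sum_{k=1}^n\bigl(p_k-\mu(A_k)\bigr).
\end{equation}
The variable $d_k$ is ${\cal F}_k$-measurable and orthogonal to $L^2({\cal F}_{k-m})$, and $\EE(d_k^2)\le\mu(A_k)$. In particular, the $d_k$ whose indices lie in one residue class modulo $m$ are orthogonal. The Cauchy-Schwarz inequality over the $m$ classes gives
\begin{equation}\label{first}
\Bigl\|\sum_{k=1}^nd_k\Bigr\|_1^2\le\EE\Bigl[\Bigl(\sum_{k=1}^nd_k\Bigr)^2\Bigr]\le m\sum_{k=1}^n\EE(d_k^2)\le mE_n .
\end{equation}

For the second sum, let $(\mu-K_m)^+$ be the positive part of the random signed measure $\mu-K_m$, and define a measure $\pi_m$ on $E$ by
\[
\pi_m(A)=\EE\bigl[(\mu-K_m)^+(A)\bigr]=\EE\Bigl[\sup_C\,(\mu-K_m)(A\cap C)\Bigr].
\]
(The supremum over Borel sets $C$ is measurable, since it can be restricted to a countable generating algebra.) Clearly $\pi_m\le\mu$. Also $\pi_m(E)=\beta_m$, because $\mu-K_m$ has total mass zero. Hence $\pi_m$ has a density $\psi_m:E\to[0,1]$ with respect to $\mu$, and $\int\psi_m\,d\mu=\beta_m$. As $p_k-\mu(A_k)$ is centred, \eqref{stat} gives
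\begin{equation}\label{second}
\|p_k-\mu(A_k)\|_1=2\,\EE\bigl[\bigl(\mu(A_k)-K_m(A_k)\bigr)_+\bigr]\le2\pi_m(A_k)=2\int_{A_k}\psi_m\,d\mu .
\end{equation}
Insert \eqref{first} and \eqref{second} in \eqref{split}, and divide by $E_n$. \ $\diamond$

\subsection{Proof of Theorem \ref{thm}}

\noindent{\bf Proof of Item (i).} Since $\psi_m\to0$ in $L^1(\mu)$, a subsequence tends to $0$ almost everywhere. By Egorov's theorem, it does so uniformly on a Borel set $G$ with $\mu(G^c)<\mu(\limsup_kA_k)$. Define $S'_n$, $E'_n$ and $H'_n$ from the sets $A'_k=A_k\cap G$. Then $\mu(\limsup_kA'_k)>0$, so $E'_n\to\infty$ by the first Borel-Cantelli lemma. The probability density $H'_n$ vanishes outside $G$, and \eqref{key} gives
\[
\limsup_n\|S'_n/E'_n-1\|_1\le2\inf_m\,\sup_G\psi_m=0 .
\]
Thus $S'_n\to\infty$ in probability. As $S_n\ge S'_n$ and $S_n$ is non-decreasing, $S_n\to\infty$ almost surely.

\medskip
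\noindent{\bf Proof of Item (ii).} For every $M>0$, \eqref{key} implies
\[
\limsup_n\|S_n/E_n-1\|_1\le2M\beta_m+2\sup_n\int_{\{H_n>M\}}H_n\,d\mu .
\]
Let $m\to\infty$, and then $M\to\infty$.

\medskip
\noindent{\bf Proof of Item (iii).} The sequence $q_m=\beta_mQ^*(\beta_m)=\sup_n\int_0^{\beta_m}Q_{H_n}(s)\,ds$ is non-increasing. Since $Q_{H_n}(s)>t$ exactly when $s<\mu(H_n>t)$,
\begin{equation}\label{quantile}
\begin{split}
\int H_n\psi_m\,d\mu=\int_0^\infty\!\!\int_{\{H_n>t\}}\psi_m\,d\mu\,dt
&\le\int_0^\infty\min\bigl(\beta_m,\mu(H_n>t)\bigr)\,dt\\
&=\int_0^{\beta_m}Q_{H_n}(s)\,ds\le q_m .
\end{split}
\end{equation}
Fix $\rho>1$. For $j\ge1$, let $m_j=\lceil\rho^j\rceil$, and let $n_j$ be the first $n$ such that $E_n\ge\rho^{2j}$. By monotonicity, $q_{m_j}\log\rho\le\int_{\rho^{j-1}}^{\rho^j}q_{\lceil t\rceil}\,dt/t$. Hence \eqref{key} and \eqref{quantile}, applied with $(n,m)=(n_j,m_j)$, give
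\[
\sum_{j\ge1}\Bigl\|\frac{S_{n_j}}{E_{n_j}}-1\Bigr\|_1\le\sum_{j\ge1}\sqrt{2\rho^{-j}}+\frac2{\log\rho}\sum_{m\ge2}\frac{q_m}{m-1}<\infty .
\]
Therefore $S_{n_j}/E_{n_j}\to1$ almost surely. For $n_j\le n\le n_{j+1}$ we have
\[
S_{n_j}/E_{n_{j+1}}\le S_n/E_n\le S_{n_{j+1}}/E_{n_j},
\]
and $E_{n_{j+1}}/E_{n_j}\to\rho^2$ because $\rho^{2j}\le E_{n_j}<\rho^{2j}+1$. So, almost surely, every limit point of $S_n/E_n$ lies in $[\rho^{-2},\rho^2]$. Letting $\rho\downarrow1$ along a sequence completes the proof. \ $\diamond$

\appendix
\section{A direct argument for the Borel-Cantelli property}

If only Item (i) is wanted, even Proposition \ref{prop} can be avoided. We follow the probability that no event has occurred yet, as in the classical proof of the second Borel-Cantelli lemma, and we make the sets $A_k$ disjoint, as DMR do within each of their blocks.

Fix $N\ge1$. Let $C_k=\bigcap_{N\le j\le k}B_j^c$, with $C_k=\Omega$ for $k<N$, and let $c=\lim_k\PP(C_k)$. The Borel-Cantelli property means that $c=0$ for every $N$. For $k\ge N$ and $m\ge1$ we have $C_{k-m}\cap B_k\subset C_{k-m}\setminus C_k$. By telescoping,
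\begin{equation}\label{tele}
\sum_{k\ge N}\PP(C_{k-m}\cap B_k)\le\sum_{k\ge N}\bigl(\PP(C_{k-m})-\PP(C_k)\bigr)\le m .
\end{equation}

\noindent{\bf Second proof of Theorem \ref{thm} (i).} Fix $M\ge N$ and, for $k\ge M$, put $\Gamma_k=A_k\setminus\bigcup_{M\le j<k}A_j$. Conditioning on ${\cal F}_{k-m}$ and using \eqref{stat}, we get
\[
c\,\mu(\Gamma_k)\le\PP(C_{k-m})\mu(\Gamma_k)\le\PP(C_{k-m}\cap B_k)+\EE\bigl[\bigl(\mu(\Gamma_k)-K_m(\Gamma_k)\bigr)_+\bigr].
\]
The $\Gamma_k$ are disjoint, so $\sum_k(\mu(\Gamma_k)-K_m(\Gamma_k))_+\le\sup_A|K_m(A)-\mu(A)|$. Their union contains $\limsup_kA_k$. Summing over $k\ge M$ therefore gives
\[
c\,\mu(\limsup_kA_k)\le\sum_{k\ge M}\PP(C_{k-m}\cap B_k)+\beta_m .
\]
Let $M\to\infty$, using \eqref{tele}, and then $m\to\infty$. It follows that $c=0$. \ $\diamond$

\medskip
Inequality \eqref{tele} also applies to Markov chains under a minorization condition.

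\begin{Proposition}\label{markov}
Let $\XZ$ be a stationary Markov chain with kernel $P$, such that $\beta_m\to0$. Suppose that $P(x,A)\ge s(x)\nu(A)$ for all $x$ and all Borel sets $A$, where $\nu$ is a probability measure and $s:E\to[0,1]$ is a Borel function with $\mu(s)=\int s\,d\mu>0$. If $\sum_k\nu(A_k)=\infty$, then $S_n\to\infty$ almost surely.
\end{Proposition}

\begin{Remark}
The Harris chains of Section 5 of DMR satisfy these assumptions. As recalled there, they are $\beta$-mixing, $\nu(s)>0$, and $\mu$ dominates a positive multiple of $\nu$. Theorem 5.2 of DMR thus remains true without its hypothesis that $A_{k+1}\subset A_k$.
\end{Remark}

\noindent{\bf Proof of Proposition \ref{markov}.} Writing $s=\int_0^1\one_{\{s>t\}}\,dt$, we obtain from \eqref{defbeta} and \eqref{stat} that $\|\EE(s(X_{k-1})\mid{\cal F}_{k-1-m})-\mu(s)\|_1\le\beta_m$. By the Markov property,
\[
\PP(C_{k-1-m}\cap B_k)\ge\nu(A_k)\,\EE\bigl(\one_{C_{k-1-m}}s(X_{k-1})\bigr)\ge\nu(A_k)\bigl(c\,\mu(s)-\beta_m\bigr).
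\]
The left-hand side is summable in $k$ by \eqref{tele}, whereas $\sum_k\nu(A_k)=\infty$. Hence $c\,\mu(s)\le\beta_m$ for every $m$, and $c=0$. \ $\diamond$

\end{document}
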